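\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,mathtools,lmodern,microtype}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cat}{\mathsf}
\newcommand{\on}{\operatorname}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\map}{\on{map}}
\newcommand{\Pol}{\on{Pol}}
\newcommand{\Num}{\on{Num}}
\newcommand{\Fib}{\on{Fib}}
\newcommand{\sym}{\on{Sym}}
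\newcommand{\colim}{\on{colim}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\uZ}{\underline{\mathbf{Z}}}
\newcommand{\sbring}{\cat{BRing}^{\blacksquare}}
\newcommand{\csbring}{\cat{cBRing}^{\blacksquare}}
\newcommand{\BR}{c\mathcal{BR}ing}
\newcommand{\SBR}{c\mathcal{BR}ing^{\blacksquare}}

\title{Solid binomial rings and integral homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the finite type hypothesis from Horel's model of integral homotopy types by passing from binomial rings to solid binomial rings. The cochain functor becomes fully faithful on all nilpotent spaces, and we determine its image. As an application, we show that the homotopy theory of all pointed connected spaces is equivalent to that of binomial Hopf algebras over the integers.
\end{abstract}

\maketitle

This paper constructs an algebraic model of integral homotopy types that needs no finiteness assumption. Our starting point is the following theorem. In it, $\Z^X$ is the cosimplicial ring of integer-valued functions on a simplicial set $X$, and $\BR$ is the $\infty$-category obtained from cosimplicial binomial rings by inverting the quasi-isomorphisms.

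\begin{theo*}[Horel \cite{horel}]
If $X$ is connected and of finite type, then the canonical map $X\to\map_{\BR}(\Z^X,\Z)$ is the Bousfield--Kan completion $X\to\Z_\infty X$. Consequently $X\mapsto\Z^X$ is fully faithful on connected nilpotent spaces of finite type.
\end{theo*}

The finite type hypothesis cannot simply be erased, since the conclusion fails for a countable wedge of $3$-spheres (Proposition \ref{prop:wedge}). The restriction matters even for finite complexes. The natural way to get past nilpotence is to apply the theorem to the universal cover or to the loop space, and for $S^1\vee S^2$ neither is of finite type.

The source of the trouble is that the abstract group $\Z^S$ does not remember, in the derived category, that it is a product. We restore this information by recording the groups $V^S$ for all free abelian groups $V$, together with the action of the polynomial maps $V\to W$. We call such a structure a \emph{solid binomial ring}, and we write $\uZ^S$ for this example. If only groups of finite rank are allowed, one gets back the definition of a binomial ring.

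\begin{theoA}
Cosimplicial solid binomial rings form a simplicial model category whose weak equivalences are the quasi-isomorphisms. Let $\SBR$ be its $\infty$-category. The functor $X\mapsto\uZ^X$ from spaces to $(\SBR)\op$ has the right adjoint
\[A\mapsto\langle A\rangle=\map_{\SBR}(A,\uZ).\]
For every space $X$, the unit $X\to\langle\uZ^X\rangle$ is naturally equivalent to $X\to\Z_\infty X$. In particular $X\mapsto\uZ^X$ is fully faithful on all nilpotent spaces.
\end{theoA}

Horel's theorem is a special case (Remark \ref{rem:horel}). Next we identify the image. We say that $A$ is \emph{of chain type} if its underlying complex is quasi-isomorphic to $V\mapsto\Hom(C,V)$, where $C$ is a non-negatively graded chain complex of free abelian groups with $H_0(C)$ free. We then put $H_*(A)=H_*(C)$. This condition does not involve the multiplicative structure and puts no bound on ranks.

\begin{theoB}
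Let $A$ be of chain type. Then $A\simeq\uZ^X$ for some nilpotent space $X$ if and only if $\langle A\rangle$ is nilpotent. The functor $X\mapsto\uZ^X$ is an anti-equivalence between simply connected spaces and objects of chain type with $H_0(A)\cong\Z$ and $H_1(A)=0$.
\end{theoB}

These two theorems allow us to drop nilpotence as well. By a \emph{binomial Hopf algebra} we mean a cogroup object of $\SBR$ whose underlying object is of chain type.

\begin{theoC}
The functor $X\mapsto\uZ^{\Omega X}$ is an anti-equivalence from the $\infty$-category of all pointed connected spaces to the $\infty$-category of binomial Hopf algebras.
\end{theoC}

Corollary \ref{coro:all} is a variant for unpointed spaces with any number of components. Some such change of functor is unavoidable, since by Theorem A the ring $\uZ^X$ only recovers $\Z_\infty X$. One might also hope that every object of chain type is of the form $\uZ^X$. We disprove this in Proposition \ref{prop:exotic}. We do not have a description of the rings $\uZ^X$ for $X$ ranging over all non-nilpotent spaces.

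\subsection*{Related work}

Finite type nilpotent spaces were also embedded in derived binomial rings by Kubrak, Shuklin and Zakharov \cite{ksz} and by Antieau \cite{antieau}, and the three models agree by \cite{ahkn}. The finite type case of the second assertion of Theorem B is in \cite{ksz}. Models built from polynomial maps go back to Ekedahl \cite{ekedahl}. Our polynomial complexes are an infinite rank version of his fibred numerical spaces, and Proposition \ref{prop:polcochains} extends his comparison of numerical and ordinary cochains.

Earlier work without finite type hypotheses uses chains. Bachmann and Burklund \cite{bb} embed $p$-complete nilpotent spaces in $E_\infty$-coalgebras and find the image of the simply connected ones. Theorems A and B are integral counterparts of their results. Blomquist and Harper \cite{bh} identify simply connected spaces with coalgebras over a comonad defined by the chains of Eilenberg--MacLane spaces, whereas our structure is given by explicit algebraic operations. Stelzer \cite{stelzer} embeds the homotopy category of $H\Z$-local spaces in that of pointed flat simplicial coalgebras. This covers more spaces than the last assertion of Theorem A, but it is an embedding rather than an equivalence, and it does not distinguish an acyclic space from a point. Over fields, coalgebra models that retain the fundamental group are given in \cite{rwz,rr}, and the rational prototype of Corollary \ref{coro:all} is \cite{ght}.

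Three further ideas are borrowed. Solid abelian groups are due to Clausen and Scholze \cite{condensed}, although we use none of their theory. Lemma \ref{lemm:connectivity} is a case of Quillen's connectivity theorem for powers of a simplicial ideal \cite{quillen}, and we include a proof. The towers of Section \ref{sec:approx} are an algebraic version of those of Dror and Dwyer \cite{dd}.

\subsection*{Conventions}

We fix a universe. Coefficient groups, chain complexes and spaces are assumed to be small, and $\mathcal S$ is the $\infty$-category of small spaces. The values of our functors are not required to be small. Strictly speaking, the adjunction of Theorem A therefore involves large spaces, but $\langle A\rangle$ is small when $A$ is of chain type (Propositions \ref{prop:components} and \ref{prop:tower}).

A space is nilpotent if each of its components is, and $\Z_\infty$ is applied componentwise. A map is $n$-connected if its homotopy fibers are $(n-1)$-connected. A chain complex is $n$-connective if it has no homology in degrees less than $n$. For any map $Y\to X$, we write $\pi_*(X,Y)$, $H_*(X,Y)$ and $C_*(X,Y)$ for the relative invariants of the mapping cylinder. Normalization is denoted $N$ and the inverse Dold--Kan functor is denoted $\Gamma$.

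\section{Solid binomial rings}

Let $V$ be a free abelian group and let $I\subset\Z[V]$ be the augmentation ideal of its group ring. A function $f$ from $V$ to an abelian group $M$ is \emph{polynomial of degree at most $k$} if its linear extension vanishes on $I^{k+1}$. We write $\Pol(V,M)$ for the group of functions that are polynomial of some degree.

A basis of $V$ identifies $\Z[V]$ with a ring of Laurent polynomials. Hence $\Z[V]/I^{k+1}$ is a free abelian group and $I^k/I^{k+1}\cong\sym^k(V)$. In coordinates $v=(v_b)$, the functions of degree at most $k$ are those of the form
\begin{equation}\label{eq:newton}
f(v)=\sum_{|\alpha|\leq k}\binom{v}{\alpha}m_\alpha,\qquad\binom{v}{\alpha}=\prod_b\binom{v_b}{\alpha_b},
\end{equation}
where the $m_\alpha\in M$ are arbitrary and are determined by $f$. For $M$ free, it is equivalent to ask that $f$ be given by rational polynomials of degree at most $k$ on each finitely generated subgroup. So free abelian groups and polynomial maps form a category $\cat P$, in which direct sums are products. Let $\cat L\subset\cat P$ be the subcategory of linear maps.

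\begin{defi}
A \emph{solid abelian group} is an additive functor from $\cat L$ to abelian groups. A \emph{solid binomial ring} is a functor $A:\cat P\to\cat{Set}$ that preserves finite products and such that the abelian groups $A(V)$ are torsion-free. We denote by $\sbring$ the category of solid binomial rings and natural transformations.
\end{defi}

We write $f(a)$ for $A(f)(a)$. Any identity between polynomial maps holds in $A$. In particular there are products $a\otimes a'\in A(V\otimes V')$, the group $A(\Z)$ is a binomial ring, and each $A(V)$ is a module over it. Restriction to $\cat L$ gives the underlying solid abelian group of $A$.

The category $\sbring$ is defined by finitary operations, equations, and the implications $na=0\Rightarrow a=0$ for $n\geq1$. It is therefore locally finitely presentable, and limits and filtered colimits in it are computed objectwise.

\begin{exam}\label{exam:basic}\leavevmode
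\begin{enumerate}
\item For a set $S$, we put $\uZ^S(V)=V^S$. The case of a point is the initial object $\uZ$.
\item We put $\Num(V)=\Pol(V,-)$. By Yoneda's lemma, $\Hom(\Num(V),A)=A(V)$. It follows that $\Num(V\oplus V')$ is the coproduct of $\Num(V)$ and $\Num(V')$.
\item If $R$ is a binomial ring, then $V\mapsto R\otimes V$ is a solid binomial ring, with operations given by \eqref{eq:newton}. The functor $R\mapsto R\otimes-$ is left adjoint to $A\mapsto A(\Z)$, and the unit of this adjunction is an isomorphism.
\end{enumerate}
\end{exam}

\begin{rem}
The functors $\Hom(V,-)$ are projective generators of the category of solid abelian groups. They correspond to the products of copies of $\Z$ that generate the solid abelian groups of \cite{condensed}, which explains the name.
\end{rem}

For a set $S$, let $\epsilon$ and $\Delta$ be the counit and the diagonal of the coalgebra $\Z[S]$. An element $x\in A(\Z[S])$ is \emph{grouplike} if $\epsilon(x)=1$ and $\Delta(x)=x\otimes x$. Let $\Num(S,V)$ be the solid binomial ring $W\mapsto\Pol(V,W^S)$. Thus $\Num(S,0)=\uZ^S$.

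\begin{lemm}\label{lemm:grouplike}
Morphisms $\Num(S,V)\to A$ correspond to pairs $(x,y)\in A(\Z[S])\times A(V)$ with $x$ grouplike. Consequently
\[\uZ^S\sqcup\Num(V)\cong\Num(S,V),\qquad\uZ^S\sqcup\uZ^T\cong\uZ^{S\times T}.\]
\end{lemm}

\begin{proof}
Let $U=\Z[S]\oplus V$. Restriction to $S\times V$ is a morphism $\Num(U)\to\Num(S,V)$. Every element of the target has a unique polynomial extension that is linear in the first variable, so this morphism is surjective. For $h\in\Pol(U,W)$, let $\bar h$ be the extension of $h|_{S\times V}$. Morphisms $\Num(S,V)\to A$ then correspond to pairs such that
\begin{equation}\label{eq:hbar}
h(x,y)=\bar h(x,y)\quad\text{for all polynomial maps }h.
\end{equation}
The cases $h(u,v)=1$ and $h(u,v)=u\otimes u$ say that $x$ is grouplike.

Conversely, let $x$ be grouplike and let $h$ have degree at most $k$. For $|\alpha|\leq k$ the polynomial $k!\binom{u}{\alpha}$ has integer coefficients. So \eqref{eq:newton} gives
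\[k!\,h(u,v)=\sum_{j=0}^kh_j(u^{\otimes j},v),\]
where each $h_j$ is polynomial and is linear in its first variable. Then $k!\,\bar h(u,v)=\sum_jh_j(\Delta_ju,v)$, where $\Delta_j$ is the iterated diagonal and $\Delta_0=\epsilon$. Since $\Delta_jx=x^{\otimes j}$ and $A(W)$ is torsion-free, \eqref{eq:hbar} follows.

The first isomorphism is now clear. For the second, note that $x\otimes x'$ is grouplike when $x$ and $x'$ are. Moreover every grouplike $z\in A(\Z[S]\otimes\Z[T])$ is uniquely of this form, as one sees by applying $\id\otimes\epsilon\otimes\epsilon\otimes\id$ to $\Delta z=z\otimes z$.
\end{proof}

Let $e\in A(\Z)$ be an idempotent. Then $x=(e,1-e)$ is a grouplike element of $A(\Z[\{0,1\}])$. Applying \eqref{eq:hbar} to $h(u,v)=u_0f(v)-u_0f(u_0v)$ gives $ef(a)=ef(ea)$ for every polynomial map $f$. Hence $eA\cong A/(1-e)A$ is a solid binomial ring. It is the pushout of $\uZ^{\{0,1\}}\to A$ along the projection $\uZ^{\{0,1\}}\to\uZ$ that sets $e$ equal to $1$.

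\begin{lemm}\label{lemm:H0}
If the underlying solid abelian group of $A$ is $\Hom(F,-)$ with $F$ free, then $A\cong\uZ^S$ for some set $S$.
\end{lemm}

\begin{proof}
Let $u\in A(F)$ correspond to the identity. The elements $u\otimes u$ and $1$ correspond to linear maps $F\to F\otimes F$ and $F\to\Z$. These make $F$ a cocommutative coalgebra whose dual algebra is the binomial ring $A(\Z)$.

The coalgebra $F\otimes\Q$ is the union of its finite-dimensional subcoalgebras. For such a subcoalgebra, its intersection $F'$ with $F$ is a finitely generated direct summand of $F$ and a subcoalgebra. The dual algebra of $F'$ is a quotient of $A(\Z)$, so it satisfies $a^p\equiv a \pmod p$ for every prime $p$. It is thus finite free over $\Z$ and reduced modulo every prime, that is, finite \'etale. By Minkowski's theorem it is a product of copies of $\Z$.

So $F$ is spanned by its set $S$ of grouplike elements, and these are linearly independent. Now $u\in A(\Z[S])$ is grouplike, and the morphism $\uZ^S\to A$ given by Lemma \ref{lemm:grouplike} is an isomorphism.
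\end{proof}

\section{Polynomial cochains}

This section contains the computation on which the main theorem rests. For a suitable class of simplicial sets, cohomology with arbitrary coefficients can be computed with polynomial cochains.

\begin{lemm}\label{lemm:connectivity}
Let $G$ be a connected simplicial abelian group that is free in each degree, and let $I\subset\Z[G]$ be the augmentation ideal. Then $\pi_i(I^k)=0$ for $i<k$.
\end{lemm}

\begin{proof}
The group $G$ is weakly equivalent, hence simplicially homotopy equivalent, to the diagonal of $[n]\mapsto BV_n$ for some degreewise free simplicial abelian group $V_\bullet$. A functor applied degreewise preserves homotopy equivalences, and passing to the diagonal preserves connectivity. We may therefore assume that $G=BV$ is the nerve of a free abelian group. By a filtered colimit we may also assume that $V$ has finite rank.

We have $\pi_*\Z[BV]=\Lambda^*V$. The associated graded ring $\bigoplus_jI^j/I^{j+1}=\sym(BV)$ is the bar construction of the polynomial ring $\sym(V)$, so its homotopy ring is $\on{Tor}^{\sym(V)}_*(\Z,\Z)=\Lambda^*V$ as well. More precisely, $I^j/I^{j+1}$ has the single homotopy group $\Lambda^jV$, in degree $j$.

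The map $\pi_1(I)\to\pi_1(I/I^2)=V$ is an isomorphism. Taking products of $k$ classes, we see that $\pi_k(I^k)\to\pi_k(I^k/I^{k+1})=\Lambda^kV$ is onto. On the other hand $\pi_{k+1}(I^j/I^{j+1})=0$ for $j<k$, so $\pi_k(I^k)$ embeds in $\pi_k\Z[BV]=\Lambda^kV$. Comparing ranks, the surjection is an isomorphism. The lemma now follows by induction on $k$ from the long exact sequence of $I^{k+1}\to I^k\to I^k/I^{k+1}$.
\end{proof}

Let $D$ be a chain complex of free abelian groups concentrated in degrees at least $2$. Let $PD$ be its path complex, with $(PD)_i=D_i\oplus D_{i+1}$. It is contractible and sits in a degreewise split exact sequence
\[0\to D[-1]\to PD\to D\to0.\]

\begin{defi}
Let $K$ be a simplicial object of $\cat P$. A \emph{$D$-extension} of $K$ is a pullback
\[K'=K\times_{\Gamma D}\Gamma PD\]
along a map $K\to\Gamma D$ of simplicial objects of $\cat P$. A \emph{polynomial complex} is a simplicial object of $\cat P$ obtained from the point by finitely many extensions.
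\end{defi}

Put $G=\Gamma(D[-1])$. A degreewise linear splitting of $\Gamma PD\to\Gamma D$ identifies $K'_n$ with $K_n\oplus G_n$, so $K'$ is indeed a simplicial object of $\cat P$. On underlying simplicial sets, $K'\to K$ is a principal $G$-bundle, and $G_0=0$. Hence a polynomial complex is a Kan complex with one vertex. It is nilpotent, because the connected homotopy fiber of a map from a nilpotent space to a connected space is nilpotent \cite[Chapter II, \S2]{hmr}. A product of two polynomial complexes is a polynomial complex.

\begin{prop}\label{prop:polcochains}
For every polynomial complex $K$ and every abelian group $M$, the inclusion of cosimplicial abelian groups $\Pol(K,M)\to M^K$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
This is clear for the point. Assume that it holds for $K$ and all $M$, and let $K'$ be an extension of $K$ with structure group $G$. Then $\Z[K']$ is a degreewise free simplicial module over $\Z[G]$.

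Filter $I^k\Z[K']$ by the preimages of the skeleta of $K$. The bundle is trivial over each simplex, so the $p$-th subquotient is a sum of copies of $I^k\otimes(\Z[\Delta^p]/\Z[\partial\Delta^p])$. By Lemma \ref{lemm:connectivity}, $I^k\Z[K']$ is $k$-connective. Put
\[F_k=\Hom(\Z[K']/I^{k+1}\Z[K'],M)\subset M^{K'},\qquad F=\bigcup_kF_k.\]
These are the cochains of bounded degree along the fibers. All the groups to which we apply $\Hom(-,M)$ are free, so $M^{K'}/F_k=\Hom(I^{k+1}\Z[K'],M)$ has no cohomology in degrees at most $k$. Hence $F\to M^{K'}$ is a quasi-isomorphism.

We have $\Pol(K',M)\subset F$, and we give this subgroup the induced filtration. Since $G$ acts trivially on $I^k/I^{k+1}$, there is an isomorphism of simplicial abelian groups
\[I^k\Z[K']/I^{k+1}\Z[K']\cong\sym^k(G)\otimes\Z[K].\]
Put $M_k^q=\Hom(\sym^k(G_q),M)$. Then $F_k/F_{k-1}$ is the diagonal of the bicosimplicial group $(M_k^q)^{K_p}$. By \eqref{eq:newton}, an element of $F_k$ in cosimplicial degree $n$ has the form $\sum_{|\beta|\leq k}\binom{g}{\beta}f_\beta(a)$ with $(a,g)\in K_n\oplus G_n$, and it is polynomial if and only if the $f_\beta$ are polynomial of uniformly bounded degree. So the $k$-th graded piece of $\Pol(K',M)$ is the diagonal of the subgroup
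\[\Pol(K_p,M_k^q)\subset(M_k^q)^{K_p}.\]
For fixed $q$ this inclusion is a quasi-isomorphism by assumption. By the Eilenberg--Zilber theorem it is a quasi-isomorphism on diagonals. Both filtrations are bounded below and exhaustive, so $\Pol(K',M)\to F$ is a quasi-isomorphism.
\end{proof}

\section{Cosimplicial solid binomial rings}

Let $\csbring$ be the category of cosimplicial objects of $\sbring$. For an object $A$ and a simplicial set $X$, we define $A^X$ by $(A^X)^n=(A^n)^{X_n}$.

\begin{theo}\label{theo:model}
With this cotensor, $\csbring$ is a simplicial model category in which $A\to A'$ is a weak equivalence (resp. a fibration) if and only if $A(V)\to A'(V)$ is a quasi-isomorphism (resp. degreewise surjective) for every $V$.
\end{theo}

\begin{proof}
We argue as in \cite[Section 3]{horel}. Cosimplicial abelian groups have a cofibrantly generated model structure with these weak equivalences and fibrations. The functor $A\mapsto(A(V))_V$ to a product of copies of this model category preserves limits and filtered colimits, so it has a left adjoint.

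Let $X\subset Y$ be simplicial sets and let $A\to A'$ be a fibration with kernel $J$. The map $A^Y\to A^X\times_{(A')^X}(A')^Y$ is a fibration. By the Eilenberg--Zilber theorem, its kernel is quasi-isomorphic to the total complex of the first quadrant double complex $C^*(Y,X;NJ)$. This is acyclic if $X\to Y$ or $A\to A'$ is a weak equivalence.

In particular $A^{\Delta^1}$ is a path object for $A$. All objects are fibrant, so the model structure transfers by the path object argument \cite[2.5, 2.6]{bm}. Tensors exist by the adjoint functor theorem, and the previous paragraph is the axiom SM7.
\end{proof}

It follows that $X\mapsto\uZ^X$ is a left Quillen functor to the opposite category. Its right adjoint is $A\mapsto\map(A,\uZ)$, whose $n$-simplices are the morphisms $A^n\to\uZ$. We write $\langle-\rangle$ for the derived functor. A simplicial object $K$ of $\cat P$ gives a cosimplicial object $\Num(K)$, and Yoneda's lemma gives
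\begin{equation}\label{eq:points}
\map(\Num(K),\uZ)=K,\qquad\Hom(\Num(K),\uZ^X)=\Hom_{\cat{sSet}}(X,K).
\end{equation}
By Proposition \ref{prop:polcochains}, $\Num(K)\to\uZ^K$ is a weak equivalence when $K$ is a polynomial complex.

If $C$ is a non-negatively graded chain complex of free abelian groups, we write $C^\vee$ for the cochain complex of solid abelian groups $\Hom(C,-)$.

\begin{lemm}\label{lemm:dual}
If $J$ is an acyclic complex of solid abelian groups, then $\Hom^*(C^\vee,J)$ is acyclic. The functor $C\mapsto C^\vee$ induces a fully faithful contravariant functor from $\mathcal D(\Z)_{\geq0}$ to the derived category of solid abelian groups.
\end{lemm}

\begin{proof}
The complex $C$ is isomorphic to the sum of the two-term complexes $d(C_{i+1})\to\ker(d|_{C_i})$, and this sum is finite in each degree. So $C^\vee$ is a direct sum of bounded complexes of projectives. This proves the first claim. The second follows from the first and Yoneda's lemma.
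\end{proof}

By Yoneda's lemma and the Dold--Kan correspondence, a morphism $\Num(\Gamma C)\to A$ is the same thing as a cochain map $C^\vee\to NA$.

\begin{lemm}\label{lemm:cofibrations}\leavevmode
\begin{enumerate}
\item Every morphism between constant objects of $\csbring$ is a cofibration.
\item If $K'$ is a $D$-extension of $K$, then $\Num(K)\to\Num(K')$ is a pushout of $\Num(\Gamma D)\to\Num(\Gamma PD)$ and is a cofibration.
\end{enumerate}
\end{lemm}

\begin{proof}
Morphisms from a constant object to $A$ are morphisms to the solid binomial ring $H^0(A)$, and a trivial fibration is an isomorphism on $H^0$. This proves (1).

The pushout in (2) can be checked degreewise, where both maps are given by coproduct with $\Num(G_n)$. It remains to solve lifting problems for $D^\vee\to(PD)^\vee$ against a surjection of complexes with acyclic kernel $J$. The map $D^\vee\to(PD)^\vee$ is a degreewise split injection whose cokernel $D[-1]^\vee$ is degreewise projective. So a lift exists in each degree. The obstruction to correcting it to a cochain map lies in $H^1\Hom^*(D[-1]^\vee,J)$, which vanishes by Lemma \ref{lemm:dual}.
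\end{proof}

\begin{defi}
An object $A$ of $\csbring$ is \emph{of chain type} if there is a quasi-isomorphism $C^\vee\to NA$ with $C$ as above and $H_0(C)$ free. We write $C(A)=C$ and $H_*(A)=H_*(C)$. We say that $A$ is \emph{connected} if moreover $H_0(A)\cong\Z$.
\end{defi}

By Lemma \ref{lemm:dual}, $C(A)$ is a well-defined object of $\mathcal D(\Z)$, contravariant in $A$. A morphism between objects of chain type is a weak equivalence if and only if it is an isomorphism on $H_*$. The ring $\uZ^X$ is of chain type, with $C(\uZ^X)=C_*(X)$.

If $A$ is of chain type, then $H^0(A)=\Hom(H_0(A),-)$. So $H^0(A)\cong\uZ^S$ for some set $S$ by Lemma \ref{lemm:H0}. Let $e_s$ be the characteristic function of $s\in S$, and put $A_s=e_sA$.

\begin{prop}\label{prop:components}
Each $A_s$ is connected of chain type, the map $A\to\prod_sA_s$ is a weak equivalence, and $\langle A\rangle\simeq\coprod_s\langle A_s\rangle$.
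\end{prop}

\begin{proof}
Let $C=C(A)$, and let $x\in H^0(A)(\Z[S])=\Z[S]^S$ be the inclusion of $S$. Multiplication by $x$ is a cochain map $NA(V)\to NA(\Z[S]\otimes V)$, natural in $V$. Its composite with $\epsilon$ is the identity, and its composite with the $s$-th coordinate of $\Z[S]$ is multiplication by $e_s$. By the first part of Lemma \ref{lemm:dual} and Yoneda's lemma, it is induced up to homotopy by a chain map
\[\delta=(\delta_s):C\to\Z[S]\otimes C=\bigoplus_sC.\]
The $\delta_s$ are dual to the $e_s$, so they are orthogonal idempotents in $\mathcal D(\Z)$, and $\sum_s\delta_s$ is homotopic to the identity. Hence $H_*(C)=\bigoplus_s\delta_sH_*(C)$. Let $C_s$ be the summand of $C$ cut out by $\delta_s$. Then $NA_s\simeq C_s^\vee$, $H_0(C_s)\cong\Z$ and $C\simeq\bigoplus_sC_s$. This proves the first two claims.

For the third we may assume that $A$ is cofibrant. Then so is $A_s$, because $A\to A_s$ is a pushout of the cofibration $\uZ^{\{0,1\}}\to\uZ$. A morphism $A^n\to\uZ$ restricts to a morphism $\uZ^S\to\uZ$, which by Lemma \ref{lemm:grouplike} is evaluation at a unique $s$. It therefore factors through exactly one $A_s^n$. Thus $\map(A,\uZ)=\coprod_s\map(A_s,\uZ)$.
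\end{proof}

\section{Approximation by polynomial complexes}\label{sec:approx}

In this section $A$ is connected of chain type. Let $K$ be a polynomial complex and let $f:\Num(K)\to A$ be a morphism. Since $\Num(K)\simeq\uZ^K$, it induces a map $C(A)\to C_*(K)$, whose cofiber we denote by $Q(f)$. The dual of $Q(f)$ is quasi-isomorphic to the shifted mapping cone $\Fib(f)$ of $Nf$.

\begin{defi}
For $n\geq2$, we call $f$ an \emph{$n$-approximation} if $Q(f)$ is $n$-connective.
\end{defi}

The unit $\uZ=\Num(*)\to A$ is a $2$-approximation. It is a $3$-approximation if $H_1(A)=0$.

\begin{cons}\label{cons:step}
Let $f:\Num(K)\to A$ be an $n$-approximation. Let $D$ be a complex of free abelian groups concentrated in degrees at least $n$, and let $u:Q(f)\to D$ be a map in $\mathcal D(\Z)$. By Lemma \ref{lemm:dual}, the dual of $u$ is represented by a cochain map $D^\vee\to\Fib(f)$. Since $(PD)^\vee$ is the cone on $D^\vee$, such a map amounts to a commutative square
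\[\xymatrix{
\Num(\Gamma D)\ar[r]\ar[d]&\Num(K)\ar[d]^f\\
\Num(\Gamma PD)\ar[r]&A.
}\]
The top arrow is a polynomial map $K\to\Gamma D$, so it defines a $D$-extension $K'$ of $K$. By Lemma \ref{lemm:cofibrations}, the square gives a morphism $f':\Num(K')\to A$ that extends $f$.
\end{cons}

The maps $C(A)\to C_*(K')\to C_*(K)$ give an exact triangle
\begin{equation}\label{eq:triangle}
Q(f')\to Q(f)\xrightarrow{\ \rho\ }C_*(K,K').
\end{equation}
The square of the construction factors through the pushout square defining $\Num(K')$. Taking fibers of the vertical maps and dualizing, we get $u=\theta\rho$, where
\[\theta:C_*(K,K')\to C_*(\Gamma D,\Gamma PD)\to\on{cofib}(PD\to D)\simeq D\]
and the second arrow is induced by the linearization maps such as $\Z[\Gamma D]\to\Gamma D$.

\begin{lemm}\label{lemm:step}
Assume that $H_n(u)$ is an isomorphism. Then $f'$ is an $n$-approximation, $H_n(\rho)$ is an isomorphism, and $H_nQ(f')\to H_nQ(f)$ is zero. If $u$ is an equivalence, then $Q(f')\to Q(f)$ is zero in $\mathcal D(\Z)$.
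\end{lemm}

\begin{proof}
The map $K'\to K$ is $(n-1)$-connected. We have $\pi_n(K,K')\cong\pi_n(\Gamma D,\Gamma PD)=H_n(D)$, with trivial action of $\pi_1(K')$. By the relative Hurewicz theorem, $C_*(K,K')$ is $n$-connective and $H_n(\theta)$ is an isomorphism. So $H_n(\rho)$ is an isomorphism, and the other two assertions of the first sentence follow from the long exact sequence of \eqref{eq:triangle}. If $u$ is an equivalence, then $\rho$ is a split monomorphism, so the preceding map of the triangle is zero.
\end{proof}

\begin{prop}\label{prop:tower}
Let $f_0:\Num(K_0)\to A$ be an $n$-approximation. There is a tower of extensions $K_0\leftarrow K_1\leftarrow\cdots$ with compatible $n$-approximations $f_s:\Num(K_s)\to A$ such that each map $Q(f_{s+1})\to Q(f_s)$ is zero. The map
\[\colim_s\Num(K_s)\to A\]
is a cofibrant replacement, and $\langle A\rangle\simeq\lim_sK_s$. The map $\langle A\rangle\to K_0$ induced by $f_0$ is $(n-1)$-connected.
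\end{prop}

\begin{proof}
Iterate Construction \ref{cons:step}, taking $u$ to be an equivalence at each step. By Lemma \ref{lemm:step} the maps $\Fib(f_s)\to\Fib(f_{s+1})$ vanish in cohomology, so the map from the colimit is a weak equivalence. Its source is cofibrant by Lemma \ref{lemm:cofibrations}, and \eqref{eq:points} gives $\langle A\rangle\simeq\lim_sK_s$.

Let $F_s$ be the fiber of $K_s\to K_0$. The fibrations $F_{s+1}\to F_s$ have $(n-2)$-connected fibers. So each $F_s$ is $(n-2)$-connected, and the maps $\pi_{n-1}F_{s+1}\to\pi_{n-1}F_s$ are onto. By Milnor's exact sequence, $\lim_sF_s$ is $(n-2)$-connected.
\end{proof}

Starting from the unit, we see that $\langle A\rangle$ is small and connected, and that it is simply connected if $H_1(A)=0$.

\section{Main theorem}

Let $X$ be connected. A \emph{$\Z$-tower} for $X$ is a tower of fibrations $\{K_s\}$ under $X$, consisting of connected nilpotent Kan complexes, such that
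\[\colim_sH^*(K_s;M)\to H^*(X;M)\]
is an isomorphism for every abelian group $M$. We use the following results of Bousfield and Kan \cite[Chapter III, \S\S5--6]{bk}.
\begin{enumerate}
\item[(a)] The natural tower $\{\Z_sX\}$, whose limit is $\Z_\infty X$, is a $\Z$-tower for $X$.
\item[(b)] The limit of any $\Z$-tower for $X$ is equivalent to $\Z_\infty X$ under $X$.
\item[(c)] If $X$ is nilpotent, then $X\to\Z_\infty X$ is a weak equivalence.
\end{enumerate}

\begin{theo}\label{theo:main}
For every space $Y$, the unit $Y\to\langle\uZ^Y\rangle$ is naturally equivalent to $Y\to\Z_\infty Y$. Hence the map
\[\map_{\mathcal S}(X,Y)\to\map_{\SBR}(\uZ^Y,\uZ^X)\]
is an equivalence for all $X$ if and only if $Y\to\Z_\infty Y$ is an equivalence. This is the case when $Y$ is nilpotent.
\end{theo}

\begin{proof}
By Proposition \ref{prop:components} we may assume that $Y$ is connected. Apply Proposition \ref{prop:tower} to the unit of $A=\uZ^Y$. By \eqref{eq:points}, the $f_s$ are compatible maps $Y\to K_s$, and the derived unit is $Y\to\lim_sK_s$. We have $Q(f_s)=C_*(K_s,Y)$, and the transition maps between these complexes are zero. So $\{K_s\}$ is a $\Z$-tower for $Y$. By (b) and (c), the unit is an equivalence when $Y$ is nilpotent.

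For general connected $Y$, consider the natural maps under $Y$
\[\langle\uZ^Y\rangle\to\on{holim}_s\langle\uZ^{\Z_sY}\rangle\leftarrow\on{holim}_s\Z_sY\simeq\Z_\infty Y.\]
The second is an equivalence because the spaces $\Z_sY$ are nilpotent. By (a), the map $\colim_s\uZ^{\Z_sY}\to\uZ^Y$ is a weak equivalence. Filtered colimits preserve weak equivalences, so its source is a homotopy colimit, and the first map is an equivalence as well. The statement about mapping spaces follows by adjunction.
\end{proof}

Theorems \ref{theo:model} and \ref{theo:main} prove Theorem A.

\begin{rem}\label{rem:horel}
Both functors of the adjunction in Example \ref{exam:basic}(3) preserve quasi-isomorphisms of cosimplicial objects, and its unit is an isomorphism. So $R\mapsto R\otimes-$ embeds $\BR$ fully faithfully in $\SBR$. If the homology groups of $X$ are finitely generated, then $\Z^X\otimes-\to\uZ^X$ is a weak equivalence. In that case $\map_{\BR}(\Z^X,\Z)\simeq\langle\uZ^X\rangle$, and Theorem \ref{theo:main} becomes Horel's theorem.
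\end{rem}

\section{The essential image}

\begin{theo}\label{theo:image}
Let $A$ be of chain type. If $\langle A\rangle$ is nilpotent, then the counit $A\to\uZ^{\langle A\rangle}$ is an equivalence.
\end{theo}

\begin{proof}
By Proposition \ref{prop:components} we may assume that $A$ is connected. Put $Y=\langle A\rangle$. Let $f:\Num(K)\to A$ be an $n$-approximation. By Proposition \ref{prop:tower}, $Y\to K$ is $(n-1)$-connected. So in
\[H_i(Y)\to H_i(A)\to H_i(K)\]
both the composite and the second map are isomorphisms for $i\leq n-2$. It is therefore enough to show that $A$ has an $n$-approximation for every $n$. We do this by induction, starting from the unit.

Let $f_0:\Num(K_0)\to A$ be an $n$-approximation. We define $f_s:\Num(K_s)\to A$ by iterating Construction \ref{cons:step}, with the following choice. Write $Q_s=Q(f_s)$, take for $D$ a free resolution of $H_n(Q_s)$ placed in degrees $n+1$ and $n$, and let $u$ induce the identity on $H_n$. By Lemma \ref{lemm:step}, all the $f_s$ are $n$-approximations. We claim that $H_n(Q_c)=0$ for some $c$, so that $f_c$ is an $(n+1)$-approximation.

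The pair $(K_s,K_{s+1})$ has a single relative homotopy group, namely $H_n(Q_s)$ in degree $n$. Each map $Y\to K_s$ is $(n-1)$-connected by Proposition \ref{prop:tower}. Put $R_s=\pi_n(K_s,Y)$. This is a group with an action of $\pi=\pi_1(Y)$. The exact sequences of the triples $(K_s,K_t,Y)$ show that $R_0\supset R_1\supset\cdots$ is a chain of invariant normal subgroups, with
\[R_s/R_t\cong\pi_n(K_s,K_t)\quad(t>s),\qquad R_s/R_{s+1}\cong H_n(Q_s).\]

For a group $R$ with an action of $\pi$, let $\gamma R$ be the subgroup generated by the elements $(g\cdot r)r^{-1}$. Since $\pi\to\pi_1(K_t)$ is onto, the relative Hurewicz theorem identifies $H_n(K_s,K_t)$ with the quotient of $R_s/R_t$ by $\gamma(R_s/R_t)$. Now consider the exact sequence
\[H_n(Q_t)\to H_n(Q_s)\to H_n(K_s,K_t)\to H_{n-1}(Q_t)=0.\]
Its first map is zero by Lemma \ref{lemm:step}. So $H_n(Q_s)\to H_n(K_s,K_t)$ is an isomorphism for all $t>s$, and hence so is
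\[H_n(K_s,K_t)\to H_n(K_s,K_{s+1})=R_s/R_{s+1}.\]
This says that $\gamma(R_s/R_t)=R_{s+1}/R_t$. By induction on $s$,
\begin{equation}\label{eq:lcs}
\gamma^s(R_0/R_t)=R_s/R_t\qquad(s\leq t).
\end{equation}

Finally, we use that $Y$ is nilpotent. In the exact sequence $\pi_n(K_0)\to R_0\to\pi_{n-1}(Y)$, the group $\pi$ acts nilpotently on both ends. So $\gamma^cR_0=1$ for some $c$. Taking $s=c$ and $t=c+1$ in \eqref{eq:lcs} gives $H_n(Q_c)=R_c/R_{c+1}=0$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $A\simeq\uZ^X$ with $X$ nilpotent, then $\langle A\rangle\simeq X$ by Theorem \ref{theo:main}. The converse is Theorem \ref{theo:image}. If $A$ is connected and $H_1(A)=0$, then $\langle A\rangle$ is simply connected by Proposition \ref{prop:tower}, so $A\simeq\uZ^{\langle A\rangle}$. Together with Theorem \ref{theo:main}, this gives the anti-equivalence.
\end{proof}

\section{Beyond nilpotent spaces}

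We first need a K\"unneth formula. Call a space \emph{homogeneous} if it is equivalent to the product of a non-empty set and a connected space. Loop spaces are homogeneous and nilpotent.

\begin{lemm}\label{lemm:kunneth}
If $X$ and $Y$ are homogeneous, then the projections exhibit $\uZ^{X\times Y}$ as the coproduct of $\uZ^X$ and $\uZ^Y$ in $\SBR$.
\end{lemm}

\begin{proof}
By associativity and commutativity of coproducts, it suffices to treat three cases. The rings $\uZ^S$ are cofibrant by Lemma \ref{lemm:cofibrations}, so the case of two sets is Lemma \ref{lemm:grouplike}.

Let $S$ be a set and let $X$ be connected. Let $\{K_s\}$ be the $\Z$-tower for $X$ given by Proposition \ref{prop:tower}. By Lemma \ref{lemm:grouplike}, the value at $W$ of the coproduct of $\uZ^S$ and $\colim_s\Num(K_s)$ is the first term of
\[\colim_s\Pol(K_s,W^S)\to\colim_s(W^S)^{K_s}\to(W^S)^X=W^{S\times X}.\]
The first map is a quasi-isomorphism by Proposition \ref{prop:polcochains}, and the second by the definition of a $\Z$-tower.

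Now let $X$ and $Y$ be connected, with towers $\{K_s\}$ and $\{L_s\}$ given by Proposition \ref{prop:tower}. The coproduct is $\colim_s\Num(K_s\times L_s)$, which is weakly equivalent to $\colim_s\uZ^{K_s\times L_s}$. The complex $C_*(K_s\times L_s,X\times Y)$ is an extension of $C_*(K_s)\otimes C_*(L_s,Y)$ by $C_*(K_s,X)\otimes C_*(Y)$, naturally in $s$. The transition maps of these two towers are zero. Hence $\colim_sH^*(K_s\times L_s,X\times Y;W)=0$ for every $W$, as required.
\end{proof}

\begin{proof}[Proof of Theorem C]
Looping is an equivalence from pointed connected spaces to group objects of $\mathcal S$ \cite[Lemma 7.2.2.11]{htt}. Let $\mathcal H\subset\mathcal S$ be the full subcategory of homogeneous nilpotent spaces. It is closed under finite products and contains the underlying space of every group object. So $\mathcal H$ and $\mathcal S$ have the same group objects.

By Theorem \ref{theo:main} and Lemma \ref{lemm:kunneth}, the functor $\uZ^{(-)}:\mathcal H\to(\SBR)\op$ is fully faithful and preserves finite products. It therefore induces an equivalence from group objects of $\mathcal H$ to those group objects of $(\SBR)\op$ whose underlying object lies in the image of $\mathcal H$. These are all of chain type.

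Conversely, let $A$ be a binomial Hopf algebra. The functor $\langle-\rangle$ sends coproducts to products, so $\langle A\rangle$ is a group object of $\mathcal S$ and belongs to $\mathcal H$. By Theorem \ref{theo:image}, $A\simeq\uZ^{\langle A\rangle}$ lies in the image of $\mathcal H$.
\end{proof}

The inverse equivalence sends $A$ to the classifying space of the group $\langle A\rangle$.

There is also a version without base points. Let $\mathcal B\subset\SBR$ be the full subcategory of connected objects of chain type with $H_1=0$. Let $\mathcal E$ be the $\infty$-category of pairs $(\Pi,A)$, where $\Pi$ is a small groupoid and $A:\Pi\op\to\mathcal B$ is a functor. A morphism $(\Pi,A)\to(\Pi',A')$ consists of a functor $\phi:\Pi\to\Pi'$ and a natural transformation $\phi^*A'\to A$.

\begin{coro}\label{coro:all}
There is an equivalence $\mathcal S\simeq\mathcal E$. It sends $X$ to its fundamental groupoid together with the functor $x\mapsto\uZ^{\widetilde X_x}$, where $\widetilde X_x$ is the universal cover based at $x$.
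\end{coro}

\begin{proof}
A map $X\to\Pi$ to a $1$-truncated space has simply connected fibers if and only if it is the $1$-truncation of $X$. So $\mathcal S$ is equivalent to the full subcategory of $\on{Fun}(\Delta^1,\mathcal S)$ on such maps. By straightening, this is the $\infty$-category of pairs consisting of a groupoid and a functor from it to simply connected spaces. Now apply Theorem B.
\end{proof}

\section{Two counterexamples}

The first example shows that Theorem A is false for ordinary cosimplicial binomial rings.

\begin{prop}\label{prop:wedge}
Let $X=\bigvee_{i\in\mathbb N}S^3$ and $Y=S^2\cup_pe^3$, with $p$ a prime. There is a morphism $\Z^X\to\Z^Y$ in $\BR$ that is not induced by a map $Y\to X$. In particular $X\to\map_{\BR}(\Z^X,\Z)$ is not an equivalence.
\end{prop}

\begin{proof}
Take $S^3=\Delta^3/\partial\Delta^3$. Choose a pointed simplicial model of $Y$ with a pointed map $q:Y\to S^3$ that is onto on $H^3(-;\Z)$. Let $q_i:Y\to X$ be the composite of $q$ with the $i$-th inclusion. Let $R\subset\Z_p^Y$ be the cosimplicial binomial ring of functions whose value at the base point is an integer. The inclusion $\Z^Y\to R$ is a quasi-isomorphism, because $\widetilde H^*(Y;\Z)\cong\widetilde H^*(Y;\Z_p)$.

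Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. Since $\Z_p$ is compact, the pointwise limit $\varphi\mapsto\lim_{\mathcal U}\varphi\circ q_i$ defines a map of cosimplicial rings $\Z^X\to R$. On $H^3$ it induces a non-zero homomorphism $\Z^{\mathbb N}\to\Z/p$ that vanishes on finitely supported sequences. A map $Y\to X$ factors up to homotopy through a finite wedge, so it cannot induce this homomorphism.
\end{proof}

The second example shows that the hypothesis of Theorem \ref{theo:image} cannot be dropped, even if we allow ourselves to realize $A$ by an arbitrary space.

\begin{prop}\label{prop:exotic}
There is a connected object $A$ of chain type that is not equivalent to $\uZ^X$ for any space $X$.
\end{prop}

\begin{proof}
Let $F$ be the free group on generators $x_k,y_k$ for $k\geq1$. Let $r_k=[x_k,y_k,\ldots,y_k]$ be the left-normed commutator with $k$ copies of $y_k$. The product $r=r_1r_2\cdots$ converges in the pronilpotent completion $\widehat F$, and $\Z_\infty BF\simeq B\widehat F$ by \cite[Chapter IV, 5.3]{bk}. By Theorem \ref{theo:main}, $r$ defines a morphism $\uZ^{BF}\to\uZ^{S^1}$. Let $A$ be the pullback of
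\[\uZ^{BF}\to\uZ^{S^1}\leftarrow\uZ\]
in $\SBR$. Since $r$ is trivial in the abelianization $F_{\mathrm{ab}}$, the object $A$ is connected of chain type, with $H_1(A)=F_{\mathrm{ab}}$ and $H_2(A)=\Z$.

Suppose that $A\simeq\uZ^X$. For a nilpotent group $G$, Theorem \ref{theo:main} gives
\[\map(X,BG)\simeq\map(BF,BG)\times_{\map(S^1,BG)}BG.\]
So homotopy classes of maps $X\to BG$ correspond, naturally in $G$, to conjugacy classes of homomorphisms $\phi:F\to G$ with $\phi(r)=1$. In particular we get a map $X\to BF_{\mathrm{ab}}$. Represent a generator of $H_2(X)$ by a closed oriented surface $\Sigma\to X$. The group $\pi_1(\Sigma)$ is finitely generated, so we can choose $k$ such that its image in $F_{\mathrm{ab}}$ has zero $y_k$-coordinate.

Let $G_j=\Z[t]/(t^j)\rtimes\Z$, where the generator of $\Z$ acts by $1+t$. These groups are nilpotent, and $G_{k+1}\to G_k$ is a central extension by $\Z$ that splits over $\Z[t]/(t^k)$. Define $\phi:F\to G_{k+1}$ by sending $x_k$ to $1\in\Z[t]/(t^{k+1})$, $y_k$ to the generator of $\Z$, and the other generators to the identity. Then $\phi(r)=\pm t^k$, so the reduction of $\phi$ to $G_k$ defines a map $g:X\to BG_k$.

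Any lift of this reduction to $G_{k+1}$ agrees with $\phi$ on commutators, so it does not kill $r$. Hence $g$ does not lift to $BG_{k+1}$. The obstruction is a non-zero class in $H^2(X;\Z)=\Hom(H_2(X),\Z)$, so it is non-zero on $\Sigma$. But by the choice of $k$, the map $g$ sends $\pi_1(\Sigma)$ into $\Z[t]/(t^k)$, over which the extension splits. This is a contradiction.
\end{proof}

\end{document}
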